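# Excluding pairs of graphs: a greedy proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chudnovsky, Scott and Seymour proved that every $\{H,J\}$-free graph can be partitioned into boundedly many sets, each of which is a single vertex or omits a component of $H$ or an anticomponent of $J$. We give a self-contained half-page proof. It handles any number of components and recovers the original constant. The point is that almost every vertex splits a given large set into two large sets, so $H$ can be embedded greedily.

## 1. Introduction

Graphs are finite and simple, and $|F|$ is the number of vertices of $F$. All copies are induced. A graph, or a set of its vertices, is *$F$-free* if it contains no copy of $F$. We write $F+F'$ for the disjoint union and $F\vee F'$ for the join. The *anticomponents* of a graph are the complements of the components of its complement.

**Theorem 1** (Chudnovsky, Scott and Seymour [2, 1.3]). *For all non-null graphs $H,J$ there is an integer $P$ such that the vertex set of every $\{H,J\}$-free graph can be partitioned into at most $P$ sets, each of which is a single vertex or is $F$-free for some component $F$ of $H$ or anticomponent $F$ of $J$.*

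We prove the following explicit form. Let
$$H=H_1+\dots+H_r,\qquad J=J_1\vee\dots\vee J_s,$$
where the *pieces* $H_i,J_j$ are arbitrary non-null graphs. Call a set of vertices *tame* if it has at most one element or is $F$-free for some piece $F$.

**Theorem 2.** *Suppose that $r+s\ge3$ and every piece has at most $m$ vertices. Then the vertex set of every $\{H,J\}$-free graph $G$ can be partitioned into fewer than $2(m+1)^{m(r+s-3)}$ tame sets.*

Taking the pieces to be the components of $H$ and the anticomponents of $J$ gives Theorem 1, since the case $r=s=1$ is trivial. The case $r=s=2$ is the quantitative theorem [2, 2.1], with the same constant $2(m+1)^m$. The case $m=1$ is the classical Ramsey bound $R(r,s)\le 2^{r+s-2}$.

### Previous work

Chudnovsky and Seymour [3] treated the case where $H$ is a disjoint union of cliques and $J$ is complete multipartite. The proof in [2] handles $r=s=2$ and is then iterated.

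Nguyen, Scott and Seymour [9, 4.2] gave a second proof for $r=s=2$, using the subadditive function $\mu$ defined below. Their bound depends only on $|H_1|$ and $|J_1|$. Hajebi and Spirkl [6] recently extended Theorem 1 to complete graphs with any number of edge colours.

### What is new

The contribution is a simpler proof. Its ingredients have precedents. The function $\mu$ is from [9], and covering a set by the neighbourhoods of a copy of $H_1$ is from [2]. Vertex-by-vertex embedding is the method of Erdős and Hajnal [5]; see Nguyen [8] for a version with subadditive functions.

The proofs in [2] and [9] analyse how a partial embedding can fail to extend. We instead prove one statement about an arbitrary set $X$, with no embedding in it: all vertices of $G$ outside two tame sets split $X$ into two large parts. After that, a single greedy pass finds $H$. Section 3 lists the steps this removes.

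## 2. Proof of Theorem 2

Let $V=V(G)$. For $v\in V$, let $N(v)$ and $M(v)$ be the sets of neighbours and non-neighbours of $v$ in $V\setminus\{v\}$. Let $\mu(X)$ be the least number of tame sets covering $X$, so $\mu$ is monotone and subadditive. Subsets of tame sets are tame, so it suffices to bound $\mu(V)$.

We use induction on $r+s$. If $r=1$ or $s=1$, then $V$ is tame. Otherwise write $H=H_1+H'$ and $J=J_1\vee J'$, and put $p=2(m+1)^{m(r+s-4)}$. By induction, applied to $(H',J)$ and $(H,J')$, every subset of $V$ that is $H'$-free or $J'$-free has $\mu<p$.

**Claim.** *If $c\ge p$ is an integer and $\mu(X)\ge(m+1)c$, then the sets*
$$\{v\in V:\mu(X\cap N(v))<c\}\qquad\text{and}\qquad\{v\in V:\mu(X\cap M(v))<c\}$$
*are tame.*

Suppose the first set contains a copy $S$ of $H_1$. Then $X$ is covered by the at most $m$ sets $(X\cap N(v))\cup\{v\}$ with $v\in S$, each with $\mu\le c$, together with $\bigcap_{v\in S}M(v)$. The last set is $H'$-free because $G$ is $H$-free. Hence $\mu(X)<mc+p\le(m+1)c$, a contradiction. So the first set is $H_1$-free. In the same way the second is $J_1$-free, which proves the Claim.

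Let $V(H_1)=\{1,\dots,a\}$, and let $0$ denote a vertex of $H'$. Suppose that $\mu(V)\ge p(m+1)^a$, and start with $X_0=\dots=X_a=V$. For $i=a,\dots,1$ in turn, we choose $v_i\in X_i$ and replace each $X_j$ with $j<i$ by
$$X_j\cap N(v_i)\ \text{ if } ij\in E(H),\qquad X_j\cap M(v_i)\ \text{ otherwise.}$$

We keep $\mu(X_0),\dots,\mu(X_i)\ge p(m+1)^i$ at the start of step $i$. By the Claim, for each $j<i$ the choices of $v_i$ that would take $\mu(X_j)$ below $p(m+1)^{i-1}$ form a tame set. As $\mu(X_i)>i$, we can choose $v_i\in X_i$ outside these $i$ tame sets.

At the end, $v_1,\dots,v_a$ are distinct, since $v\notin N(v)\cup M(v)$, and they induce a copy of $H_1$. The set $X_0=\bigcap_i M(v_i)$ has $\mu\ge p$, so it contains $H'$. Thus $G$ contains $H$, a contradiction. Therefore
$$\mu(V)<p(m+1)^a\le 2(m+1)^{m(r+s-3)}.\qquad\blacksquare$$

## 3. Comparison and variants

The proof in [2] runs a backward induction over all embeddings of all induced subgraphs of $H_1$. Each candidate vertex is given a "type" by the induction hypothesis, and a non-tame type class is selected. The inductive conclusion is then recovered for a different extension from the one first tried. Section 2 builds one embedding in a fixed order, with no types and no change of extension.

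The proof in [9] has a similar failure analysis, and it keeps its candidate sets pairwise disjoint. It therefore needs a further claim to extract disjoint sets of large measure from $N(v)$ and $M(v)$. It also needs a separate closing argument for the first vertex, which is essentially the case $X=V$ of our Claim. Our Claim holds for all $X$ and all $v$, inside or outside $X$. So every candidate set can start as $V$, and both extra stages disappear.

This comparison is with the two proofs written for graphs. We do not reprove the multicolour theorem of [6], and we have not examined how its proof specialises to two colours.

The shorter argument also gives the variants proved in [9] and [2].

**Dependence on $H_1$ and $J_1$ only.** For $r=s=2$ we have $p=2$, and the proof of $\mu(V)<2(m+1)^a$ uses only $m\ge\max(|H_1|,|J_1|)$, where $a=|H_1|$. For $a\ge2$ this improves the bound $a(m+2)^a+3$ of [9, 4.2].

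As in [9], the four pieces may be replaced by four nonempty classes of non-null graphs, with all the corresponding unions and joins excluded. A set is then tame if it has at most one vertex or contains no member of one of the classes. The proof is unchanged, with $m$ bounding the orders of the graphs in the classes replacing $H_1$ and $J_1$. The greedy pass embeds any one member of the first class.

**Tournaments.** Let $H$ be the tournament $H_1\Rightarrow H_2$, in which all edges between $H_1$ and $H_2$ point towards $H_2$. Let $G$ be an $H$-free tournament. Take the pieces to be $H_1,H_2$, put $p=2$ and $m=\max(|H_1|,|H_2|)$, and let $N(v),M(v)$ be the in- and out-neighbourhoods of $v$.

The same covering argument shows that the first set in the Claim is $H_1$-free and the second is $H_2$-free. In the greedy pass, use $N(v_i)$ when $j\to i$ in $H$, and $M(v_i)$ otherwise. This gives $\mu(V)<2(m+1)^m$, which is [2, 3.2]. As observed there, it implies the theorem of Berger et al. [1] that $H_1\Rightarrow H_2$ is a hero whenever $H_1$ and $H_2$ are.

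## 4. The other two theorems of [2]

Nothing in this section is needed for Theorems 1 and 2. A graph is *$\{L,L'\}$-split* if its vertex set is the union of an $L$-free set and an $L'$-free set.

A *cograph* is built from single vertices by disjoint unions and joins. The *height* of $K_1$ is $0$. The height of any other cograph is one more than the largest height of a component if it is disconnected, or of an anticomponent if it is connected. The next deduction is the one in [2], with the universal cographs made explicit.

**Theorem 3** ([2, 1.4]). *Let $k\ge1$, and let $H,J$ be cographs of height $k+1$, with $H$ disconnected and $J$ connected. There is a connected cograph $T$ of height $k$ such that every $\{H,J\}$-free graph is $\{T,\overline T\}$-split.*

*Proof.* For $n\ge2$, let $T_0(n)=K_1$, and let $T_j(n)$ be the join of $n$ copies of $\overline{T_{j-1}(n)}$. This is a connected cograph of height $j$. Two facts follow by induction on $j$.

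(a) $T_j(n)$ contains every connected cograph of height at most $j$ with at most $n$ vertices. Indeed, embed its anticomponents in different copies of $\overline{T_{j-1}(n)}$.

(b) If $T_j(Pn)$ is partitioned into $P$ parts, some part contains $T_j(n)$. Indeed, each of the $Pn$ joined copies contains $\overline{T_{j-1}(n)}$ within one part, and some part serves at least $n$ of them.

Take $P$ from Theorem 1, let $n=\max(|H|,|J|)$, and let $T=T_k(Pn)$. In the partition given by Theorem 1, the parts that are single vertices or omit a component of $H$ are $T_k(n)$-free by (a). Their union is $T$-free by (b). By complementation, the union of the other parts is $\overline T$-free. $\blacksquare$

The last theorem is proved in [2] by planting the blocks of two graphs in separate random hypergraphs and then reassembling them. It is shorter to plant both graphs whole, in the manner of Nešetřil and Rödl [7].

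We use a classical theorem of Erdős and Hajnal [4]: *for all $f,g\ge2$ and $k\ge1$ there is an $f$-uniform hypergraph with no cycle of length at most $g$, such that every $k$-colouring of its vertices has a monochromatic hyperedge.* Here a cycle of length $\ell\ge2$ means a cycle of length $2\ell$ in the incidence graph.

**Theorem 4** ([2, 1.7]). *Let $L,L'$ be graphs, each with an edge, and let $t,k\ge1$. There is a graph $G$ such that every induced subgraph on at most $t$ vertices is $\{L,L'\}$-split, but in every partition of $V(G)$ into $k$ parts some part contains both $L$ and $L'$.*

*Proof.* Let $F=L+L'$, and take a hypergraph as above with $f=|F|$ and $g=\max(t,2)$. Form $G$ by placing a copy of $F$ on each hyperedge. Two hyperedges share at most one vertex, so these copies are induced. This gives the assertion about partitions.

Now let $S\subseteq V(G)$ with $|S|\le t$. The incidence graph between $S$ and the hyperedges is a forest. Hence any two consecutive edges of a cycle of $G[S]$ lie in the same hyperedge, since otherwise the rest of the cycle would close a cycle in this forest.

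It follows that every block of $G[S]$ lies in one copy of $F$. (We do not count isolated vertices as blocks.) So every block has at most $b$ vertices, where $b$ is the largest order of a block of $F$. By symmetry, assume that $L$ has a block of order $b$.

Order the blocks of $G[S]$ so that each meets the union of the earlier ones in at most one vertex. Start with $Y=\emptyset$ and go through the blocks. Whenever the current block misses $Y$, add to $Y$ one of its vertices that lies in no earlier block. In the end $Y$ meets every block exactly once.

Thus $Y$ is stable, and hence $L'$-free. In any copy of $L$ in $G[S]$, a block of order $b$ spans a whole block of $G[S]$, and so meets $Y$. Hence $S\setminus Y$ is $L$-free. $\blacksquare$
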